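\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[headings]{fullpage}
\usepackage{lmodern,amsmath,amsthm,amssymb,bm,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divv}{div}
\newcommand{\aj}{\mathrm{aj}}
\newcommand{\KVar}[1]{\mathrm{K_0}\mathbf{Var}_{#1}}
\newcommand{\CCC}{\mathscr C}
\newcommand{\MMM}{\mathscr M}
\newcommand{\RRR}{\mathscr R}
\newcommand{\FFF}{\mathscr F}
\newcommand{\LL}{\mathbf L}
\newcommand{\TT}{\mathbf T}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\NN}{\mathbf N}
\newcommand{\RR}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{{\bm d}}
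\newcommand{\ee}{{\bm e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Motivic height zeta functions of toric varieties]{Motivic height zeta functions of split toric varieties,\\ one divisor at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two main results of Bilu and Faisant on morphisms from a curve of any genus to a split toric variety: the meromorphic continuation of the motivic height zeta function and the multi-height stabilisation. Both come from a single cut-and-paste identity, and both are obtained with explicit bounds.
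\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Rational points on toric varieties are usually counted either by harmonic analysis \cite{BT98,Bou11} or by M\"obius inversion on the universal torsor \cite{Sal98}. Both methods now have counterparts in the Grothendieck ring of varieties. The more recent one is due to Bilu and Faisant \cite{BF26}, who build a motivic Fourier theory for split tori and derive two theorems from it.

Our purpose is to prove these two theorems by more elementary means.

\subsection*{The classical setting}

Let $Z(t)$ be the zeta function of a curve over a finite field, and let $S$ be a finite set of closed points. The effective divisors avoiding $S$ are counted by
\[
Z(t)\prod_{v\in S}(1-t^{\deg v}).
\]
The second factor is the inverse of the zeta function of a scheme of dimension zero. Its coefficients may be large when $S$ is large. Their motivic counterparts, however, have dimension at most zero \emph{whatever the size of $S$}. Our proof rests on this uniformity.

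\subsection*{Moduli spaces of curves on split toric varieties}

Let $\CCC$ be a smooth, projective, geometrically irreducible curve of genus $g$ over a field $k$, with Jacobian $J$. As in \cite{BF26}, we suppose that $\CCC$ carries a divisor $\mathfrak d$ of degree one. Let $X$ be a smooth projective split toric variety over $k$, of dimension $n\geqslant1$ and Picard rank $r$, with fan $\Sigma$ and open torus $U$.

Write $I$ for the set of rays of $\Sigma$. Each $i\in I$ has a primitive generator $\rho_i$ in the cocharacter lattice $N$ and defines a boundary divisor $\mathfrak D_i$. A subset of $I$ is a \emph{face} if it is the set $\sigma(1)$ of rays of a cone $\sigma\in\Sigma$. The $\mathfrak D_i$ generate the effective cone, their sum is anticanonical, and intersecting with them gives an exact sequence
\[
0\longrightarrow\Lambda=\Pic(X)^\vee\longrightarrow\ZZ^I
\xrightarrow{\ \dd\,\mapsto\,\sum d_i\rho_i\ }N\longrightarrow0
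\]
(see \cite{Ful93}). Thus $\Lambda_+=\Lambda\cap\NN^I$ is the set of lattice points of $\Eff(X)^\vee$, and the anticanonical degree of $\dd\in\Lambda$ is $|\dd|=\sum_id_i$.

Let $\Hom^\dd_k(\CCC,X)_U$ be the scheme of morphisms $\CCC\to X$ of multidegree $\dd$ whose image meets $U$. It is empty unless $\dd\in\Lambda_+$. We take its class in $\MMM_k=\KVar k[\LL^{-1}]$, where $\LL=[\mathbf A^1_k]$, and we take limits in the dimensional completion $\widehat\MMM_k$. The anticanonical motivic height zeta function is
\[
\zeta(T)=\sum_{\dd\in\Lambda_+}\bigl[\Hom^\dd_k(\CCC,X)_U\bigr]T^{|\dd|}.
\]

\subsection*{Main results}

Consider the polynomial in $\TT=(T_i)_{i\in I}$
\[
Q_\Sigma(\TT)=\sum_{\sigma\in\Sigma}\ \prod_{i\in\sigma(1)}T_i\prod_{i\notin\sigma(1)}(1-T_i).
\]
Since $[X]=\sum_\sigma(\LL-1)^{n-\dim\sigma}$ and $|I|=n+r$, its value at $T_i=\LL^{-1}$ is $(1-\LL^{-1})^r[X]\LL^{-n}$. As in \cite[\S6.2]{BF26}, the motivic Euler product
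\[
\tau=\prod_{p\in\CCC}(1-\LL^{-1})^r\,\frac{[X]}{\LL^n}
\]
means the value at $T_i=\LL^{-1}$ of the series $\prod_{p\in\CCC}Q_\Sigma(\TT)$. Its convergence will come out of the proof. We put
\[
\gamma=\LL^{n(1-g)}\left(\frac{[J]\,\LL^{1-g}}{\LL-1}\right)^{r}\tau,
\qquad
\alpha^*=\int_{\Eff(X)^\vee}\exp(-|y|)\,\mathrm dy,
\]
where $\mathrm dy$ gives covolume one to $\Lambda$.

\begin{theoremintro}[Meromorphic continuation]\label{thm:continuation}
There is an integer $a\geqslant1$ such that
\[
\bigl(1-(\LL T)^a\bigr)^r\zeta(T)
\]
converges for $|T|<\LL^{-1+\eta}$, with $\eta=1/(ra)$. Its value at $T=\LL^{-1}$ is $a^r\alpha^*\gamma$, where $a^r\alpha^*$ is a positive integer, and this value is non-zero in $\widehat\MMM_k$.
\end{theoremintro}

\begin{theoremintro}[Multi-height stabilisation]\label{thm:stabilisation}
For every $\dd\in\Lambda_+$,
\[
\dim\Bigl(\bigl[\Hom^\dd_k(\CCC,X)_U\bigr]\LL^{-|\dd|}-\gamma\Bigr)\leqslant n+2g-1-\min_{i\in I}d_i .
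\]
In particular, $[\Hom^\dd_k(\CCC,X)_U]\LL^{-|\dd|}$ tends to $\gamma\neq0$ when the distance from $\dd$ to the boundary of $\Eff(X)^\vee$ tends to infinity.
\end{theoremintro}

These statements contain Theorems 1 and 2 of \cite{BF26}, as well as the refined form of the first one given at the end of that paper.

\subsection*{Relation with earlier works}

\subsubsection*{Earlier proofs}
The case $\CCC=\PP^1$ was treated with universal torsors by Bourqui \cite{Bou09}, Bilu--Das--Howe \cite{BDH22} and Faisant \cite{Fai25a}. The closest work to ours is Faisant's proof of stabilisation in any genus \cite{Fai25b}. It performs a motivic M\"obius inversion by means of Euler products relative to schemes of divisors, and then bounds a family of error terms indexed by subsets of $I$. The proof of both theorems in \cite{BF26} goes through Grothendieck rings with characters, their symmetric products, a Poisson formula, and a motivic version of Bourqui's lemmas on cones \cite[Chap.~6]{Bou11}.

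The argument below needs no characters, no relative Euler products and no splitting into error terms. The Poisson formula of \cite{BF26} is neither used nor reproved. Euler products appear only over $k$, with integer coefficients, and only to recognise the limit.

\subsubsection*{Borrowed ideas}
The description of morphisms by tuples of divisors (Lemma~\ref{lem:param}) is common to all these works and goes back at least to Cox \cite{Cox95}. Working over an abelian variety with the convolution product, and taking a fibre only at the end, is the strategy of Morrison and Shen \cite{MS21} for generalised Kummer schemes. Lemma~\ref{lem:RR} is Kapranov's rationality argument \cite{Kap00}, carried out over $J$. Dividing by zeta functions to obtain stabilisation is a technique of Vakil and Wood \cite{VW15}. Our series $E$ is a version over $J^I$ of the generating series of Bourqui's M\"obius function, and the regular subdivision of $\Eff(X)^\vee$ is used in \cite{Bou11,BF26}. What we add is the way of bounding $E$ without computing it (Proposition~\ref{prop:key}) and the truncation argument of Lemma~\ref{lem:cone}.

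\subsection*{Main ideas}

Up to the action of $U$, a morphism is a tuple $(D_i)_{i\in I}$ of effective divisors subject to two conditions. The first is that the indices of the divisors through any given point form a face. The second is a linear condition on their classes in $J^I$, which we postpone by working over $J^I$.

Fix all the divisors but $D_i$. The first condition then says that $D_i$ avoids a finite set. Hence the generating series in $T_i$ is the zeta function of $\CCC$ times a series whose coefficients have relative dimension zero. This gives one estimate for each $i$. The dimensional filtration is ultrametric, so these estimates combine without loss. They yield the exact formula
\[
\bigl[\Hom^\dd_k(\CCC,X)_U\bigr]\LL^{-|\dd|}=\sum_{\ee\leqslant\dd}c_\ee,
\qquad \dim c_\ee\leqslant n+2g-\max_ie_i,
\]
for all $\dd\in\Lambda_+$, including those on the boundary of the cone. Summing over $\dd$ gives Theorem~\ref{thm:continuation}, and letting $\dd$ grow gives Theorem~\ref{thm:stabilisation}.

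\subsection*{Organisation of the paper}

Section~\ref{sec:rings} fixes the rings in which we compute. Section~\ref{sec:divisors} contains the main estimate. The exact formula is proved in Section~\ref{sec:application}, and the two theorems are deduced in Section~\ref{sec:cone}.

\subsection*{Notations and conventions}

A variety is a $k$-scheme of finite type. For $\dd,\ee\in\NN^I$, we write $\ee\leqslant\dd$ if $e_i\leqslant d_i$ for all $i$, and we set $\|\ee\|=\max_ie_i$. The canonical basis of $\ZZ^I$ is $(\bm\varepsilon_i)_{i\in I}$.

The field $k$ is arbitrary. In positive characteristic we follow the usual convention for motivic Euler products \cite{BH21}: in all Grothendieck rings, the source and target of a radicial surjective morphism have the same class. This convention is needed only in \S\ref{ss:euler}, and it changes nothing in characteristic zero, which is the setting of \cite{BF26}.

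\section{Grothendieck rings}\label{sec:rings}

\subsection{Rings of varieties}

For a variety $Z$, the group $\KVar Z$ is generated by the varieties over $Z$, subject to the cut-and-paste relations. The following standard fact is the source of our identities between classes.

\begin{lemma}\label{lem:fibres}
Let $Y\to Z$ be a morphism of varieties and $F$ a variety. Suppose that the reduced fibre over every point $z\in Z$ is isomorphic to $F_{\kappa(z)}$. Then $[Y]=[F\times Z]$ in $\KVar Z$. In particular, $[Y]=[Z]$ if $Y(K)\to Z(K)$ is bijective for every field extension $K/k$.
\end{lemma}

\begin{proof}
We may assume that $Y$ and $Z$ are reduced. The fibre over a generic point of $Z$ is then reduced, and the given isomorphism spreads out to a neighbourhood of that point. We conclude by Noetherian induction. In the last assertion, each fibre has a single geometric point, which is rational, so we can take $F=\Spec k$.
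\end{proof}

\subsection{Convolution over an abelian variety}

Let $A$ be an abelian variety over $k$.

\begin{definition}
For a variety $B$, denote the generators of $\KVar{B\times A}$ by $[Y,f]$, where $Y$ is a variety over $B$ and $f:Y\to A$ is a morphism. Give this group the product
\[
[Y,f]\,[Y',f']=[Y\times_BY',f+f'],
\]
whose unit is $[B,0]$. Let $\RRR_B$ be the ring obtained by inverting $\LL=[\mathbf A^1_B,0]$. We set $\RRR=\RRR_{\Spec k}$.
\end{definition}

The map $[Y]\mapsto[Y,0]$ makes $\RRR$ an $\MMM_k$-algebra, and base change makes $\RRR_B$ an $\RRR$-algebra. Forgetting the morphism to $B$ is an $\RRR$-linear map $\pi_!:\RRR_B\to\RRR$.

A closed subvariety $H\subset A$, with its inclusion, defines a class $\one_H\in\RRR$. It also defines an $\MMM_k$-linear map
\[
\int_H:\RRR\longrightarrow\MMM_k,\qquad[Y,f]\longmapsto[f^{-1}(H)].
\]
The map $\int_A$ forgets $f$ and is a ring morphism. The automorphism $(y,z)\mapsto(y,f(y)+z)$ of $Y\times A$ shows that
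\begin{equation}\label{eq:absorb}
x\cdot\one_A=\Bigl(\int_Ax\Bigr)\one_A\qquad\text{for all }x\in\RRR.
\end{equation}

\subsection{Dimension and convergence}

For $x\in\RRR$, we write $\dim x\leqslant c$ if $x$ is a $\ZZ$-linear combination of classes $[Y,f]\LL^{-j}$ with $\dim Y-j\leqslant c$. The same definition, without $f$, applies to $\MMM_k$. We denote the completions by $\widehat\RRR$ and $\widehat\MMM_k$. In these rings, a family whose dimensions tend to $-\infty$ is summable, and such sums may be rearranged and multiplied freely. The maps $\int_H$ do not increase dimension. They therefore extend to the completions, where \eqref{eq:absorb} still holds.

As in \cite{BF26}, a series $\sum_mx_mT^m$ \emph{converges for} $|T|<\LL^{-s}$ if $\limsup_m(\dim x_m)/m\leqslant s$.

\subsection{Motivic Euler products}\label{ss:euler}

To $F\in\ZZ[[\TT]]$ with constant term $1$, Bilu \cite[Chap.~3]{Bil23} attaches a series $\prod_{p\in\CCC}F\in\KVar k[[\TT]]$. Two of its properties suffice here.
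\begin{enumerate}
\item[(E1)] Let $F=\sum_{\bm m\in M}\TT^{\bm m}$, with $\bm0\in M\subset\NN^I$. The coefficient of $\TT^\dd$ in $\prod_pF$ is the class of the set of tuples of effective divisors of degrees $\dd$ whose vector of multiplicities lies in $M$ at every geometric point. This is the definition, once the set is stratified by the number of points carrying each non-zero vector.
\item[(E2)] One has $\prod_p(FF')=\prod_pF\cdot\prod_pF'$ \cite[Proposition~3.9.2.4]{Bil23}.
\end{enumerate}

\section{Symmetric products and admissible divisors}\label{sec:divisors}

\subsection{Generating series}

From now on $A=J^I$, and $J_i\subset A$ is its $i$-th factor. The scheme $\Sym^m\CCC$ represents effective divisors of degree $m$. Let $\aj_i:\Sym^m\CCC\to J_i\subset A$ send $D$ to the class of $D-m\mathfrak d$. This map is additive in $D$. On $\Sym^\dd\CCC=\prod_i\Sym^{d_i}\CCC$ we put $\aj((D_i)_i)=\sum_i\aj_i(D_i)$.

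\begin{definition}
A tuple $(D_i)_{i\in I}$ of effective divisors is \emph{admissible} if $\{i\mid p\in D_i\}$ is a face for every geometric point $p$. For any $\dd\in\NN^I$, let $W_\dd\subset\Sym^\dd\CCC$ be the open subscheme of admissible tuples. In $\RRR[[\TT]]$, set
\[
W=\sum_{\dd\in\NN^I}[W_\dd,\aj]\,\LL^{-|\dd|}\,\TT^\dd,
\qquad
Z_i=\sum_{m\geqslant0}[\Sym^m\CCC,\aj_i]\,\LL^{-m}\,T_i^m.
\]
\end{definition}

These series have constant term $1$ and coefficients of dimension at most $0$, hence so do their inverses. To measure decay in the direction $i$, we use the subring
\[
\FFF_i=\Bigl\{\sum_\dd x_\dd\TT^\dd\in\RRR[[\TT]]\ \Bigm|\ \dim x_\dd\leqslant-d_i\text{ for all }\dd\Bigr\}.
\]
By what has just been said,
\begin{equation}\label{eq:others}
T_j,\ Z_j,\ Z_j^{-1}\in\FFF_i\qquad\text{for all }j\neq i.
\end{equation}

\subsection{A single divisor}

\begin{lemma}\label{lem:RR}
The series $(1-T_i)Z_i$ belongs to $\LL^{2g}\FFF_i$, and its value at $T_i=1$ is $\dfrac{\LL^{1-g}}{\LL-1}\one_{J_i}$.
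\end{lemma}

\begin{proof}
Let $m\geqslant2g$. By Riemann--Roch, the fibre of $\Sym^m\CCC\to J$ over a point $z$ is a Severi--Brauer variety of dimension $m-g$. It splits over any extension of $\kappa(z)$ where $\CCC$ has a rational point, since $z$ is then the class of a line bundle. Because $\deg\mathfrak d=1$, its Brauer class is killed by integers whose greatest common divisor is $1$. So it is a projective space, and Lemma~\ref{lem:fibres} gives
\[
[\Sym^m\CCC,\aj_i]=[\PP^{m-g}]\,\one_{J_i}.
\]
For $m>2g$, the coefficient of $T_i^m$ in $(1-T_i)Z_i$ is therefore $\LL^{-m}\one_{J_i}$, of dimension at most $g-m$. For $m\leqslant2g$, it has dimension at most $0\leqslant2g-m$. The sum of the coefficients telescopes to $\lim_m\LL^{-m}[\PP^{m-g}]\one_{J_i}$, which is the stated value.
\end{proof}

\subsection{Moving one divisor of an admissible tuple}

\begin{proposition}\label{prop:key}
For every $i\in I$, the series $WZ_i^{-1}$ belongs to $\FFF_i$.
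\end{proposition}

\begin{proof}
Fix $\dd\in\NN^I$ with $d_i=0$, and put $B=W_\dd$, so that $\dim B\leqslant|\dd|$. Consider
\[
S=\bigl\{((D_j)_j,p)\in B\times\CCC\ \bigm|\ \{i\}\cup\{j\mid p\in D_j\}\text{ is not a face}\bigr\}.
\]
Subsets of faces are faces, and $\{i\}$ is a face. Hence $S$ is a union of closed sets of the form $\{p\in D_j\text{ for all }j\in I'\}$ with $I'\neq\varnothing$. In particular, $S$ is closed and finite over $B$.

In $B\times\Sym^m\CCC$, let $V_m$ be the open set of pairs $(b,D)$ such that $D$ avoids $S_b$, and let $Y_m$ be the set of pairs such that $D$ is supported on $S_b$. By the definition of $S$,
\[
V_m=W_{\dd+m\bm\varepsilon_i}.
\]
The set $Y_m$ is the image of the $m$-th fibre power of $S$ over $B$. It is thus closed and finite over $B$, and $Y_0=B$. Applying $\aj_i$ to the divisor $D$, we obtain two series in $\RRR_B[[T_i]]$:
\[
V=\sum_m[V_m,\aj_i]\LL^{-m}T_i^m,\qquad Y=\sum_m[Y_m,\aj_i]\LL^{-m}T_i^m .
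\]

Let $K/k$ be a field extension and $b\in B(K)$. An effective divisor on $\CCC_K$ is, in a unique way, the sum of one that avoids $S_b$ and one that is supported on $S_b$. So the addition morphism
\[
\coprod_{l=0}^mV_{m-l}\times_BY_l\longrightarrow B\times\Sym^m\CCC
\]
is bijective on $K$-points. Since $\aj_i$ is additive, Lemma~\ref{lem:fibres} gives
\[
VY=Z_i\qquad\text{in }\RRR_B[[T_i]].
\]
Multiply by $\beta Y^{-1}$, where $\beta=[B,\aj]\LL^{-|\dd|}\in\RRR_B$, and apply the $\RRR$-linear map $\pi_!$. We get
\[
\sum_m[W_{\dd+m\bm\varepsilon_i},\aj]\,\LL^{-|\dd|-m}T_i^m=\pi_!(\beta V)=Z_i\cdot\pi_!(\beta Y^{-1}).
\]
The coefficient of $\TT^\dd T_i^m$ in $WZ_i^{-1}$ is therefore the coefficient of $T_i^m$ in $\pi_!(\beta Y^{-1})$. Expanding $Y^{-1}=\sum_{s\geqslant0}(1-Y)^s$, we see that it is $\LL^{-|\dd|-m}$ times a $\ZZ$-linear combination of classes of fibre products of the $Y_l$ over $B$. These are finite over $B$, so the coefficient has dimension at most $-m$.
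\end{proof}

\section{Application to the moduli spaces of morphisms}\label{sec:application}

\subsection{Parameterisation by divisors}

Let $H$ be the kernel of the morphism $A\to N\otimes J$ given by $(z_i)\mapsto\sum_i\rho_i\otimes z_i$. The exact sequence $0\to\Lambda\to\ZZ^I\to N\to0$ splits, so $H\simeq J^r$.

\begin{lemma}\label{lem:param}
For every $\dd\in\Lambda_+$,
\[
\bigl[\Hom^\dd_k(\CCC,X)_U\bigr]=(\LL-1)^n\int_H[W_\dd,\aj].
\]
\end{lemma}

\begin{proof}
We study the fibres of the $U$-invariant morphism
\[
\Hom^\dd_k(\CCC,X)_U\longrightarrow\Sym^\dd\CCC,\qquad f\longmapsto(f^*\mathfrak D_i)_{i\in I}.
\]
Let $K/k$ be a field extension. The fan is complete and regular, so every element of $N$ is uniquely of the form $\sum m_i\rho_i$ with $\bm m\in\NN^I$ supported on a face. Applying this at each closed point, we see that $(D_i)\mapsto\sum\rho_i\otimes D_i$ is a bijection from the admissible tuples on $\CCC_K$ to $N\otimes\Div(\CCC_K)$.

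Since $X$ is proper, the morphisms $f:\CCC_K\to X_K$ meeting $U$ are the elements of $U(K(\CCC))=N\otimes K(\CCC)^\times$. We claim that the admissible tuple corresponding to $\divv f$ is $(f^*\mathfrak D_i)$. Let $v$ be a closed point. Choose a maximal cone $\sigma$ containing $\ord_vf$, and write $\ord_vf=\sum_{i\in\sigma(1)}m_i\rho_i$. The characters $x_i$ dual to $(\rho_i)_{i\in\sigma(1)}$ are coordinates on a chart $\mathbf A^n\subset X$. This chart contains $f(v)$, because $\ord_vx_i(f)=m_i\geqslant0$. In it, $\mathfrak D_i$ has equation $x_i=0$ if $i\in\sigma(1)$, and is empty otherwise. This proves the claim.

Consequently, a $K$-point $(D_i)$ of $\Sym^\dd\CCC$ has a preimage over $K$ if and only if it is admissible and $\sum\rho_i\otimes D_i$ is principal. As $\sum d_i\rho_i=0$, this means that it lies in $W_\dd\cap\aj^{-1}(H)$. Its preimages then form a single $U(K)$-orbit, since a rational function is determined by its divisor up to a constant. The scheme-theoretic stabilisers are trivial, because $U$ acts freely on itself.

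All this holds for every $K$. So the reduced fibre over a point $z$ is isomorphic to $U_{\kappa(z)}$ if $z\in W_\dd\cap\aj^{-1}(H)$, and is empty otherwise. Lemma~\ref{lem:fibres} concludes the proof.
\end{proof}

\subsection{An exact formula}

\begin{proposition}\label{prop:exact}
The Euler product $\tau$ converges and $\dim(\tau-1)\leqslant-1$. Moreover, there are classes $c_\ee\in\MMM_k$, indexed by $\ee\in\NN^I$, such that
\begin{enumerate}
\item[(i)] $[\Hom^\dd_k(\CCC,X)_U]\LL^{-|\dd|}=\sum_{\ee\leqslant\dd}c_\ee$ for every $\dd\in\Lambda_+$;
\item[(ii)] $\dim c_\ee\leqslant n+2g-\|\ee\|$;
\item[(iii)] $\sum_\ee c_\ee=\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set
\[
E=W\prod_{j\in I}Z_j^{-1},\qquad
G=W\prod_{j\in I}(1-T_j)=E\prod_{j\in I}\bigl((1-T_j)Z_j\bigr).
\]
Denote their coefficients by $E_\ee$ and $G_\ee$, and put $c_\ee=(\LL-1)^n\int_HG_\ee$. The coefficient of $\TT^\dd$ in $W$ is $\sum_{\ee\leqslant\dd}G_\ee$, so (i) is Lemma~\ref{lem:param}.

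Proposition~\ref{prop:key} and \eqref{eq:others} give $E\in\FFF_i$. Then Lemma~\ref{lem:RR} and \eqref{eq:others} give $G\in\LL^{2g}\FFF_i$. As $i$ is arbitrary,
\[
\dim E_\ee\leqslant-\|\ee\|\qquad\text{and}\qquad\dim G_\ee\leqslant2g-\|\ee\|.
\]
The second bound proves (ii).

The sum of the monomials $\TT^{\bm m}$ with $\bm m$ supported on a face is $Q_\Sigma\prod_j(1-T_j)^{-1}$. By (E1), the Euler product of this series is $\int_AW(\LL\TT)$, and that of $(1-T_j)^{-1}$ is $\int_AZ_j(\LL T_j)$. By (E2),
\[
\prod_{p\in\CCC}Q_\Sigma(\TT)=\int_AE(\LL\TT).
\]
The bound on $E_\ee$ now shows that $\tau=\int_AE(1,\dots,1)$ converges and that $\dim(\tau-1)\leqslant-1$.

Finally, $\prod_j\one_{J_j}=\one_A$. Lemma~\ref{lem:RR} and \eqref{eq:absorb} therefore give
\[
G(1,\dots,1)=E(1,\dots,1)\left(\frac{\LL^{1-g}}{\LL-1}\right)^{n+r}\one_A
=\tau\left(\frac{\LL^{1-g}}{\LL-1}\right)^{n+r}\one_A .
\]
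Apply $(\LL-1)^n\int_H$. Since $\int_H\one_A=[H]=[J]^r$, we obtain (iii).
\end{proof}

\begin{lemma}\label{lem:nonzero}
For every integer $m\geqslant1$, one has $m\gamma\neq0$ in $\widehat\MMM_k$.
\end{lemma}

\begin{proof}
Since $\dim(\tau-1)\leqslant-1$, the element $\tau$ is a unit, and so $\gamma$ is a unit times $[J]^r$. The Euler--Poincar\'e polynomial is a ring morphism $\KVar k\to\ZZ[u]$ which sends $\LL$ to $u^2$ and a non-empty variety $Y$ to a polynomial of degree $2\dim Y$ \cite[Chap.~2, \S3.5]{CNS18}. It is defined by \'etale cohomology, so it respects our convention in positive characteristic. By continuity it extends to a ring morphism $\widehat\MMM_k\to\ZZ((u^{-1}))$. The target is a domain of characteristic zero, in which the image of $[J]$ is non-zero.
\end{proof}

\begin{remark}
Restricting to $H$ replaces the division by $[J]^n$ made in \cite[\S6.2]{BF26}. It is worth avoiding this division, because $[J]$ need not be a unit in $\widehat\MMM_k$. Indeed, over $\mathbf C$, the Hodge--Deligne polynomial evaluated at $(u,1)$ sends $\LL$ to $u$ and has degree at most the dimension. It thus extends to $\widehat\MMM_{\mathbf C}$, and it vanishes on $[J]$ when $g\geqslant1$.
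\end{remark}

\section{Analysis of the sum over the cone}\label{sec:cone}

\subsection{Lattice points above a given vector}

By completeness of $\Sigma$, the vector $-\sum_i\rho_i$ is a non-negative combination of the $\rho_i$. So the cone $\Eff(X)^\vee=\Lambda_\RR\cap\RR_{\geqslant0}^I$ contains a vector with positive coordinates. It therefore has dimension $r$, and every coordinate is positive on its interior.

Choose a fan $\Delta$ with support $\Eff(X)^\vee$ which is regular for the lattice $\Lambda$ \cite[\S2.6]{Ful93}. Let $a$ be the least common multiple of the integers $|\bm v|$, where $\bm v$ runs over the primitive generators of the rays of $\Delta$. Integrating over each cone of dimension $r$, with primitive generators $\bm v_1,\dots,\bm v_r$, we find
\begin{equation}\label{eq:alpha}
a^r\alpha^*=\sum_{\langle\bm v_1,\dots,\bm v_r\rangle\in\Delta}\ \prod_{j=1}^r\frac a{|\bm v_j|}\in\ZZ_{>0}.
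\end{equation}

\begin{lemma}\label{lem:cone}
For every $\ee\in\NN^I$, the series
\[
P_\ee(t)=(1-t^a)^r\sum_{\dd\in\Lambda_+,\ \dd\geqslant\ee}t^{|\dd|}\in\ZZ[[t]]
\]
is a polynomial of degree at most $ra(\|\ee\|+1)$, and $P_\ee(1)=a^r\alpha^*$.
\end{lemma}

\begin{proof}
Put $h=\|\ee\|+1$. We partition $\Lambda_+$ according to the relative interiors of the cones of $\Delta$. For a cone with primitive generators $\bm v_1,\dots,\bm v_s$, where $0\leqslant s\leqslant r$, the corresponding points are the $\sum x_j\bm v_j$ with integers $x_j\geqslant1$.

The condition $\sum x_j\bm v_j\geqslant\ee$ is unaffected when some $x_j>h$ is replaced by $h$. Indeed, all the generators lie in $\NN^I$, so the coordinates where $\bm v_j$ is non-zero remain at least $h$, and the others do not change. The contribution of the cone to $P_\ee$ is thus
\[
\sum_{\substack{\bm x\in\{1,\dots,h\}^s\\ \sum x_j\bm v_j\geqslant\ee}}
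\frac{(1-t^a)^r\;t^{\sum_jx_j|\bm v_j|}}{\prod_{j\,:\,x_j=h}\bigl(1-t^{|\bm v_j|}\bigr)}.
\]
Each term is a polynomial, of degree $ra+\sum_j\min(x_j,h-1)|\bm v_j|\leqslant rah$. It vanishes at $t=1$ unless $s=r$ and $\bm x=(h,\dots,h)$. When $s=r$, this last term does occur: the vector $\sum_j\bm v_j$ is interior to $\Eff(X)^\vee$, so all its coordinates are at least $1$. Its value at $t=1$ is $\prod_ja/|\bm v_j|$, and we conclude by \eqref{eq:alpha}.
\end{proof}

\subsection{Application to the motivic height zeta function}

\begin{proof}[Proof of Theorem~\ref{thm:continuation}]
By Proposition~\ref{prop:exact}(i),
\[
\bigl(1-(\LL T)^a\bigr)^r\zeta(T)=\sum_{\ee\in\NN^I}c_\ee\,P_\ee(\LL T).
\]
This is an identity of formal series, since $t^{|\ee|}$ divides $P_\ee(t)$. By Lemma~\ref{lem:cone}, only the $\ee$ with $\|\ee\|\geqslant m/(ra)-1$ contribute to the coefficient of $T^m$. By Proposition~\ref{prop:exact}(ii), this coefficient has dimension at most
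\[
\Bigl(1-\frac1{ra}\Bigr)m+n+2g+1,
\]
which proves the convergence.

The $P_\ee$ are polynomials with integer coefficients and $\dim c_\ee\to-\infty$. So at $T=\LL^{-1}$ the double sum over $\ee$ and $m$ may be rearranged. By Lemma~\ref{lem:cone} and Proposition~\ref{prop:exact}(iii), its value is
\[
\sum_\ee c_\ee P_\ee(1)=a^r\alpha^*\gamma .
\]
This is non-zero by \eqref{eq:alpha} and Lemma~\ref{lem:nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stabilisation}]
By Proposition~\ref{prop:exact},
\[
\gamma-\bigl[\Hom^\dd_k(\CCC,X)_U\bigr]\LL^{-|\dd|}=\sum_{\ee\not\leqslant\dd}c_\ee .
\]
Every $\ee$ in this sum satisfies $\|\ee\|\geqslant1+\min_id_i$, which gives the stated bound.

For each $i$, the hyperplane $\{y_i=0\}$ of $\Lambda_\RR$ misses the interior of $\Eff(X)^\vee$. Hence $d_i$ is at least a positive constant times the distance from $\dd$ to the boundary, and the convergence follows. The limit $\gamma$ is non-zero by Lemma~\ref{lem:nonzero}.
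\end{proof}

\end{document}
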